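# MSSM Higgs-Boson Production with Explicit CP Violation: The Two-Loop SUSY-QCD Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the minimal supersymmetric standard model (MSSM) with complex parameters, the two-loop supersymmetric QCD corrections to gluon fusion are at present interpolated from the CP-conserving theory. We calculate them for all three neutral Higgs bosons, with exact dependence on the phases of $\mu$, $A_{t,b}$ and the gluino mass, and on the Higgs, quark, squark and gluino masses. The scalar and pseudoscalar form factors reduce to eight explicit, finite parametric integrals. Two combinations of these integrals do not occur for real parameters, so no interpolation can supply them. For a light Higgs boson we evaluate the result in closed form. The vertex gives the lightest Higgs boson a CP-odd gluon coupling which, unlike the one due to Higgs mixing, survives when the other Higgs bosons decouple.

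## I. Introduction

Gluon fusion proceeds through loops of quarks and squarks, and is therefore sensitive to the CP-violating phases of the MSSM. Dedes and Moretti [1] studied the phases in the squark loops. Choi and Lee [2] added the loop-induced scalar–pseudoscalar mixing [3] and found large effects. They noted that the two-loop corrections to the gluon–gluon–Higgs vertex are formally of the same order as the mixing. They assumed these corrections to be small and left their calculation open.

Much has since been learned for real parameters. The two-loop graphs with a virtual gluon are known analytically [4,5]. The quark–squark–gluino graphs are known analytically for a vanishing Higgs mass [6,7] and as expansions in heavy superpartner masses [7,8]. For general masses they have been evaluated numerically [9,10], in Ref. [9] as a sum of about a thousand integrals.

For complex parameters, the most complete prediction is that of Liebler, Patel and Weiglein [11], which is used for the LHC benchmark scenarios [12]. It keeps the phases at one loop and in the resummed bottom Yukawa coupling. The two-loop squark and gluino terms are obtained by a cosine interpolation between the phases $0$ and $\pi$. Complex threshold corrections to the Yukawa couplings are also known [13]. To our knowledge, the two-loop amplitude itself has not been calculated with complex parameters.

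In the present work we derive the gluino and four-squark contributions for arbitrary phases and masses. Together with Refs. [4,5], they complete the ${\cal O}(\alpha_s)$ correction to the $ggH_i$ vertex. We use two established tools: the simplification of fermion propagators in a self-dual field [14], and the electrical-network form of multiloop worldline Green functions [15]. Our small-mass limit takes the form of a low-energy theorem [16]. Its CP-odd part is analogous to the two-loop $\theta$ parameter calculated in Ref. [17] for models with a colourless scalar.

Section II fixes the couplings. Section III states and derives the amplitude, and Sec. IV gives its phase dependence and its limits. Appendix A contains one step of the derivation, and Appendix B contains checks.

## II. CP Violation in the MSSM

### A. Masses and neutral Higgs-boson mixing

We choose real vacuum expectation values, omit the Goldstone boson, and write

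$$
H_d^0=\frac{vc_\beta+\phi_1+is_\beta\chi}{\sqrt2},\qquad H_u^0=\frac{vs_\beta+\phi_2+ic_\beta\chi}{\sqrt2}. \tag{1}
$$

The top and bottom sectors contribute additively, so we treat one flavour. Its mass terms are $\bar q(mP_L+m^*P_R)q+\tilde q^\dagger{\cal M}^2\tilde q$. For the top sector,

$$
m=h_tH_u^0,\qquad {\cal M}^2_{RL}=h_t(A_tH_u^0-\mu^*H_d^{0*})\equiv mX_t . \tag{2}
$$

The diagonal entries of ${\cal M}^2$ are the soft masses plus $|m|^2$ and the $D$ terms. The bottom sector follows from $t\to b$ and $u\leftrightarrow d$. In the vacuum, $m>0$.

The mass eigenstates are defined by $(\phi_1,\phi_2,\chi)_\alpha=O_{\alpha i}H_i$. We write $h$ for any one of them and $\partial_h=\sum_\alpha O_{\alpha i}\partial_\alpha$. The vertex is linear in $h$, so it can be combined with a mixing matrix calculated to any order.

### B. Squark mixing and the gluino phase

Let $U^\dagger{\cal M}^2U={\rm diag}(z_1,z_2)$, and let the gluino mass be $M_3=Me^{i\Phi_3}$. We abbreviate

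$$
x=|m|^2,\qquad g=M^2,\qquad s=m_h^2 .
$$

The interactions that we need are

$$
\begin{aligned}
-{\cal L}={}&h\,\bar q(yP_L+y^*P_R)q+h\,\lambda_{jk}\tilde q_j^\dagger\tilde q_k+\frac{g_s^2}{2}\big(Z_{jk}\tilde q_j^\dagger T^a\tilde q_k\big)^2\\
&+\sqrt2g_s\big[\tilde q_j^\dagger T^a\,\bar{\tilde g}^a(c_j^LP_L+c_j^RP_R)q+{\rm H.c.}\big].
\end{aligned}\tag{3}
$$

Here $y=\partial_hm$, $\lambda=U^\dagger(\partial_h{\cal M}^2)U$ and $Z=U^\dagger\sigma_3U$. The gluino couplings are

$$
c_j^L=e^{-i\Phi_3/2}U_{Lj}^*,\qquad c_j^R=-e^{i\Phi_3/2}U_{Rj}^*,\qquad \kappa_{kj}\equiv c_k^Lc_j^{R*}. \tag{4}
$$

Masses and Higgs couplings are $\overline{\rm DR}$ parameters at the scale $Q$.

## III. Higgs-Boson Production at Two Loops

### A. Parton-level cross section

We write $L_w=\ln(w/Q^2)$ and $f[w,w']=(f(w)-f(w'))/(w-w')$. With $\triangle$ the triangle $u,u'\ge0$, $u+u'\le1$, the one-loop functions are

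$$
a(w)=\int_\triangle\frac{2uu'\,du\,du'}{w-suu'},\qquad b(w)=\int_\triangle\frac{du\,du'}{w-suu'},\qquad J(w)=w(L_w-1),
$$

$$
B(w,w')=-\int_0^1du\,\ln\frac{uw+(1-u)w'-u(1-u)s}{Q^2}. \tag{5}
$$

The two helicity amplitudes are proportional to ${\cal A}_\pm=S\mp iP$. The leading-order result of Ref. [2] is $\hat\sigma=\alpha_s^2(|S_0|^2+|P_0|^2)/256\pi$, with

$$
S_0=2m\,{\rm Re}\,y\,[b(x)-2a(x)]+\sum_j\lambda_{jj}a(z_j),\qquad P_0=2m\,{\rm Im}\,y\;b(x). \tag{6}
$$

Gluons couple diagonally. The two-loop gluon-exchange graphs are therefore the known functions [4,5] multiplied by ${\rm Re}\,y$, ${\rm Im}\,y$ and $\lambda_{jj}$. The remaining graphs contain a gluino or a four-squark vertex. We call their contributions $\Delta S$ and $\Delta P$.

### B. The two-loop integrals

Consider two vertices $V$ and $\bar V$ joined by three lines of lengths $T_i$. Line 1, the quark, runs from $\bar V$ to $V$. Lines 2 and 3, the gluino and the squark, run from $V$ to $\bar V$. Let $\tau$ measure length along these directions. Let $n_i(\tau)$ be the indicator function of line $i$, and set

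$$
\theta=n_1+n_2,\qquad {\cal U}=T_1T_2+T_2T_3+T_3T_1 .
$$

For points on lines $i,j$ at fractional distances $u,u'$ from $\bar V$, define

$$
W_0=\frac{T_1T_2T_3}{\cal U}\,uu'+\delta_{ij}T_i\,[\min(u,u')-uu'] .
$$

If the Higgs boson is attached at $\tau_h$, put

$$
W(\tau_1,\tau_2)=W_0(\tau_1,\tau_2)-W_0(\tau_1,\tau_h)-W_0(\tau_h,\tau_2)+W_0(\tau_h,\tau_h). \tag{7}
$$

If lengths are read as resistances, $W$ is the potential at $\tau_1$ when a unit current enters at $\tau_2$ and the point $\tau_h$ is grounded.

For any numerator $N$ we define

$$
\langle N\rangle_n=\int_0^\infty\frac{d^3T}{{\cal U}^2}\int d\tau_h\int d\tau_1d\tau_2\;C(\tau_1,\tau_2)\,N\,e^{-{\cal E}+sW}. \tag{8}
$$

The gluon positions $\tau_{1,2}$ run over all three lines, and ${\cal E}$ is the sum of squared mass times length over all segments. The label $n$ locates the Higgs boson:

- For $n=0$ it sits at $\bar V$, and there is no $\tau_h$ integral.
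- For $n=1$ it runs over the quark line.
- For $n=3$ it runs over the squark line, whose two segments have squared masses $z_j$ and $z_k$.

For $n=0,1$ the squark has a single squared mass $z$. For gluons on lines $i$ and $j$, the colour weight is

$$
C_{ij}=\begin{pmatrix}C_F&C_A/2&C_F-C_A/2\\ C_A/2&C_A&-C_A/2\\ C_F-C_A/2&-C_A/2&C_F\end{pmatrix},\qquad C_F=\tfrac43,\quad C_A=3. \tag{9}
$$

Six of the eight integrals are

$$
I_n=\langle\partial_{\tau_1}W\,\partial_{\tau_2}W\rangle_n,\qquad \tilde I_n=\tfrac12\langle\theta(\tau_1)\theta(\tau_2)\rangle_n,\qquad n=0,1,3. \tag{10}
$$

In the other two, the Higgs boson is on the quark line, at distance $t$ from $\bar V$ and $\bar t=T_1-t$ from $V$. Let $\ell={\cal U}/(T_2+T_3)$. Let $\xi(\tau)$ be linear on each segment, with values $0$ just after $\tau_h$, $\bar t/\ell$ at $V$, $1-t/\ell$ at $\bar V$, and $1$ just before $\tau_h$. Put $\hat\xi=\xi-1$ between $\bar V$ and $\tau_h$, and $\hat\xi=\xi$ elsewhere. Then

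$$
K_H=\Big\langle\frac s2\,\theta(\tau_1)\theta(\tau_2)\,|\xi(\tau_1)-\xi(\tau_2)|+2\theta(\tau_1)\big[\dot\xi(\tau_2)-\delta(\tau_2-\tau_h)\big]\Big\rangle_1, \tag{11}
$$

$$
\begin{aligned}
K_V=\Big\langle&-s\,n_1(\tau_1)n_2(\tau_2)\frac{\hat\xi(\tau_1)\,\tau_2}{T_2+T_3}-\frac{s\,\bar t}{2{\cal U}}\,n_2(\tau_1)n_2(\tau_2)\,|\tau_1-\tau_2|\\
&+2\theta(\tau_1)\Big[\frac{\bar t}{\cal U}(n_3-n_2)+\Big(\frac12-\frac t\ell\Big)\delta_2+\Big(\frac{tT_3}{\cal U}-\frac12\Big)\delta_1\Big](\tau_2)\Big\rangle_1 .
\end{aligned}\tag{12}
$$

A dot denotes the slope on a segment, without jumps. The symbol $\delta_i$ is a unit delta function at the $\bar V$ end of line $i$.

**Subtraction.** A term of Eq. (8) can diverge only when two lines $i,j$, neither divided by the Higgs vertex, shrink together. With $\sigma=T_i+T_j$, the integral at fixed $T_i/\sigma$ is then defined by

$$
\int_0^\infty\frac{d\sigma}{\sigma}f(\sigma)\ \longrightarrow\ -\int_0^\infty d\sigma\,\ln(\sigma Q^2e^{\gamma_E})\,f'(\sigma). \tag{13}
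$$

**Convergence.** A unit source gives currents $|\partial_\tau W|\le1$, and the square brackets in Eqs. (11) and (12) have bounded $\tau_2$ integrals. Power counting then shows that there is no overall divergence, and that each assignment of the gluons to lines has at most one divergent pair.

Any two points of the graph lie on a common loop, so $0\le W\le(T_1+T_2+T_3)/4$. The integrals therefore converge for $s<4\min(x,g,z_1,z_2)$. Integrating over the common scale of the $T_i$ leaves at most five integrations, with powers and logarithms of ${\cal E}-sW$. This quantity cannot vanish for non-real $s$, and larger Higgs masses are reached by $s\to s+i0$.

### C. The form factors

Define the product of one-loop functions

$$
E_w(w_1,w_2)=C_FJ(w)\,a[w_1,w_2]-C_w\,a(w)B(w_1,w_2), \tag{14}
$$

where $C_w=C_A$ if $w$ refers to the gluino and $C_w=C_F$ otherwise. The integrals enter through

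$$
\begin{aligned}
F_1&=2xI_1, &\tilde F_1&=2x\tilde I_1,\\
F_2&=(2x-s)I_1-2I_0, &\tilde F_2&=(2x-s)\tilde I_1-2\tilde I_0+K_H,\\
F_4&=2I_3, &\tilde F_4&=2\tilde I_3,
\end{aligned}\tag{15}
$$

and

$$
\begin{aligned}
F_3={}&(x+g-z)I_1-I_0+E_g(x,x)-E_z(x,x),\\
\tilde F_3={}&(x+g-z)\tilde I_1-\tilde I_0+K_V+C_F[J(z)-J(g)]\,b'(x)\\
&+C_A[b(g)B(x,x)-b(x)L_g],\\
F_5(z_j,z_k)={}&(x+g-z_j)I_3+I_0(z_k)-E_x(z_j,z_k)-E_g(z_j,z_k).
\end{aligned}\tag{16}
$$

Our main result, for arbitrary phases and non-zero masses, is

$$
\begin{aligned}
\frac{2\pi}{\alpha_s}\Delta S={}&\sum_j\Big[M\,{\rm Re}(y\kappa_{jj})(2F_1+\tilde F_1)+M\,{\rm Re}(y^*\kappa_{jj})(2F_2+\tilde F_2)\\
&\qquad+m\,{\rm Re}\,y\,(2F_3+\tilde F_3)+\lambda_{jj}F_5(z_j,z_j)\Big]\\
&+mM\sum_{jk}{\rm Re}(\lambda_{jk}\kappa_{kj})(2F_4+\tilde F_4)+\frac12\sum_{jkl}\lambda_{jk}Z_{kl}Z_{lj}E_{z_l}(z_j,z_k),
\end{aligned}\tag{17}
$$

$$
\begin{aligned}
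\frac{2\pi}{\alpha_s}\Delta P={}&\sum_j\Big[M\,{\rm Im}(y\kappa_{jj})\tilde F_1+M\,{\rm Im}(y^*\kappa_{jj})\tilde F_2+m\,{\rm Im}\,y\,\tilde F_3\Big]\\
&+\sum_{jk}\Big[mM\,{\rm Im}(\lambda_{jk}\kappa_{kj})\tilde F_4-{\rm Im}(\lambda_{jk}Z_{kj})F_5(z_j,z_k)\Big].
\end{aligned}\tag{18}
$$

In the single sums, $z=z_j$.

### D. Derivation

**(a) Colour and helicity.** The amplitude is proportional to $\delta^{ab}$, so we may take both gluons along one Cartan generator. The background is then abelian, and the lines carry charges with $q_1=q_2+q_3$. Summing over colours at the gluino vertices replaces $q_1^2$ and $q_3^2$ by $T_FC_F$, and $q_2^2$ by $T_FC_A$, where $T_F=1/2$. Charge conservation then gives $q_iq_j\to T_FC_{ij}$.

We work in Euclidean space, with $D_\mu=\partial_\mu-iqA_\mu$ and $g_s$ absorbed in $A_\mu$. The field is a sum of two waves with momenta $k_{1,2}$ and polarizations $e_{1,2}$, and $s=-2k_1\cdot k_2$. The helicities are equal, so we can choose $e_1\cdot e_2=0$. The part of $F_{\mu\nu}F_{\mu\nu}$ bilinear in the waves is

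$$
{\cal F}=4(e_1\cdot k_2)(e_2\cdot k_1).
$$

The form factors are normalized by the effective action $\Gamma=-T_F{\cal A}_\pm h{\cal F}/16\pi^2$. We quote $L$-loop graphs in units of $T_Fh{\cal F}/(16\pi^2)^L$.

**(b) Scalar graphs.** Exponentiate every propagator. Each gluon contributes a factor $2q\,e\cdot p(\tau)$. Seagull terms and contractions between these two factors vanish, because $e_1\cdot e_2=0$.

The loop momenta have the Gaussian weight $\exp(-\int d\tau\,p^2)$, whose saddle point obeys Kirchhoff's laws [15]. In $d$ dimensions the integration gives ${\cal U}^{-d/2}e^{sW}$. The mean, and the covariance at distinct points, are

$$
\bar p(\tau)=-\sum_{c=1,2}k_c\,\partial_\tau W(\tau,\tau_c),\qquad
\overline{\delta p_\mu(\tau)\,\delta p_\nu(\tau')}=-\tfrac12\delta_{\mu\nu}\,\partial_\tau\partial_{\tau'}W . \tag{19}
$$

The two gluon factors thus become ${\cal F}\,\partial_{\tau_1}W\partial_{\tau_2}W$ times the charges. A graph made of scalar propagators therefore equals $I_n$. On a single loop the same argument gives ${\rm Tr}[h(w-D^2)^{-1}]=-a(w)$.

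**(c) Fermion lines.** The propagator is $(m-\not\!\!D)G$, where

$$
G=(m^2-\not\!\!D^{\,2})^{-1},\qquad \not\!\!D^{\,2}=D^2+q\Sigma,\qquad \Sigma=-\tfrac i2\gamma_{\mu\nu}F_{\mu\nu},
$$

and $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. The operator $G$ commutes with $\not\!\!D$ and $\gamma_5$. We label by $+$ the helicity for which

$$
P_L\Sigma=0,\qquad {\rm tr}\,P_R\Sigma=0,\qquad {\rm tr}\,P_R\Sigma_1\Sigma_2={\cal F}. \tag{20}
$$

A loop of $G$'s projected with $P_L$ is then purely scalar and gives $2I_n$. With $P_R$, both gluons can also enter through $\Sigma$, and the loop gives $2(I_n+\tilde I_n)$. At one loop these rules yield ${\cal A}_+=2m[y^*b-(y+y^*)a]$ for the quark, in agreement with Eq. (6).

**(d) Removal of the derivatives.** The gluino graph is

$$
\Gamma_{\tilde g}=2g_s^2\int{\rm tr}\,[V_k\,S_q\,\bar V_j\,S_{\tilde g}]\,{\cal D}_{jk},
$$

with $V_k=c_k^LP_L+c_k^RP_R$ and $\bar V_j=c_j^{R*}P_L+c_j^{L*}P_R$. Here $S_q$, $S_{\tilde g}$ and ${\cal D}$ are the quark, gluino and squark propagators. To first order in $h$, either $S_q\to-S_qh(yP_L+y^*P_R)S_q$ or ${\cal D}_{jk}\to-\lambda_{jk}{\cal D}_jh{\cal D}_k$. Hence $\Delta{\cal A}_+$ is $\alpha_s/2\pi$ times a sum over the chiralities of the vertices.

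A fermion propagator between equal chiralities supplies a mass, and one between opposite chiralities supplies $\not\!\!D$. The fermion loop has at most three vertices. It therefore contains either no $\not\!\!D$, or two that can be moved next to one common vertex.

Let $\varphi$ be the scalar factor at that vertex, which is $h$ or the end of the squark line. Expanding the double commutator $(D^2\varphi)=[D_\mu,[D_\mu,\varphi]]$ gives

$$
2\not\!\!D\,\varphi\not\!\!D=\not\!\!D^{\,2}\varphi+\varphi\not\!\!D^{\,2}-(D^2\varphi)+\Omega,\qquad
\Omega=2\gamma_{\mu\nu}D_\mu\varphi D_\nu-(q_{\rm in}+q_{\rm out})\Sigma\varphi . \tag{21}
$$

We reduce the first three terms with $\not\!\!D^{\,2}G=m^2G-1$, $D^2{\cal D}=z{\cal D}-1$ and $\partial^2h=sh$. Cancelling a propagator next to the Higgs vertex gives $I_0$ or $\tilde I_0$. Cancelling any other propagator gives a figure-eight graph.

A scalar figure-eight equals $E_w$. Both gluons must lie on the same loop, because a scalar tadpole has no term linear in the field.

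In a $P_R$ loop the figure-eights also have spin terms. Two $\Sigma$'s on the quark loop give $-C_FJ(w)b'(x)$. If the tadpole is the gluino, two $\Sigma$'s on it give $C_Ab(g)B(x,x)$, and one on each loop gives $-C_Ab(x)L_g$.

The matrix $\Omega$ is traceless, so it drops out of $P_L$ loops. Appendix A shows that in $P_R$ loops $\frac12\Omega$ gives $K_H$ at the Higgs vertex and $K_V$ at $\bar V$. Charge conjugation exchanges $V$ and $\bar V$ and preserves chirality, so $V$ needs no separate treatment.

For the Higgs boson on the quark line we obtain:

| Chiralities of $V,h,\bar V$ | Coefficient | Loop function |
|---|---|---|
| $LLL$ | $My\kappa_{jj}$ | $F_1$ |
| $RRR$ | $My^*\kappa_{jj}^*$ | $F_1+\tilde F_1$ |
| $LRL$ | $My^*\kappa_{jj}$ | $F_2$ |
| $RLR$ | $My\kappa_{jj}^*$ | $F_2+\tilde F_2$ |
| $RLL+LLR$ | $my$ | $F_3$ |
| $LRR+RRL$ | $my^*$ | $F_3+\tilde F_3$ |

The last two rows use $|c_j^L|^2+|c_j^R|^2=1$.

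For the Higgs boson on the squark line the fermion loop has two vertices. We can always move the derivatives to the right-handed one, which leaves a $P_L$ loop:

| Chiralities of $V,\bar V$ | Coefficient | Loop function |
|---|---|---|
| $LL$ | $mM\lambda_{jk}\kappa_{kj}$ | $F_4$ |
| $RR$ | $mM\lambda_{jk}\kappa_{jk}^*$ | $F_4+\tilde F_4$ |
| $LR$ | $\frac12\lambda_{jk}(1+Z)_{kj}$ | $F_5(z_j,z_k)$ |
| $RL$ | $\frac12\lambda_{jk}(1-Z)_{kj}$ | $F_5(z_k,z_j)$ |

The four-squark vertex gives $\Gamma=-g_s^2\sum\lambda_{jk}Z_{kl}Z_{lj}E_{z_l}(z_j,z_k)$. Its other contraction, with two colour traces, has no term bilinear in the gluon fields.

The amplitude ${\cal A}_-$ follows by exchanging the left- and right-handed couplings. Forming $S=({\cal A}_++{\cal A}_-)/2$ and $P=i({\cal A}_+-{\cal A}_-)/2$, with $F_4$ and $\tilde F_4$ symmetric in $j,k$, gives Eqs. (17) and (18).

**(e) Renormalization.** These graphs contain no internal vector boson, so dimensional reduction and dimensional regularization coincide for them. The steps above are linear identities between numerators and introduce no explicit factor of $d=4-2\epsilon$. We may therefore subtract the subgraph poles term by term. In the figure-eights this leaves $J$, $B$ and $L_g$.

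For a shrinking pair of lines the measure is $(Q^2e^{\gamma_E})^\epsilon\sigma^{\epsilon-1}d\sigma$, and $f(0)$ is the contracted graph in $d$ dimensions. The counterterm removes $f(0)/\epsilon$. An integration by parts then gives Eq. (13).

Finally, consider $\gamma_5$. Two evaluations of a parity-odd trace can differ only by ${\rm tr}\,\Sigma_1\Sigma_2$ times a product of $(d-4)$-dimensional loop momenta. With both field strengths explicit, the whole graph and its closed fermion loop are superficially convergent. The remaining divergent subgraphs have open fermion lines. There we use the usual anticommuting $\gamma_5$, and the counterterms remove the poles. The difference thus vanishes as $d\to4$. This completes the derivation.

### E. Hadronic cross section

The new terms are infrared finite and enter only the virtual part of the next-to-leading-order cross section:

$$
\Delta\sigma(pp\to H_i)=\frac{\alpha_s^2}{128\pi}\,{\rm Re}\big(S_0^*\Delta S+P_0^*\Delta P\big)\;\tau_0\frac{d{\cal L}^{gg}}{d\tau_0}. \tag{22}
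$$

Here ${\cal L}^{gg}$ is the gluon luminosity, $\tau_0=s/s_{pp}$, and each form factor is summed over the top and bottom sectors.

## IV. Analytic Results

### A. Dependence on the gluino phase

At fixed $\overline{\rm DR}$ parameters and fixed $O$, the phase $\Phi_3$ enters only through $\kappa\propto e^{-i\Phi_3}$. Both form factors are therefore exactly linear in $\cos\Phi_3$ and $\sin\Phi_3$. If $\Phi_3$ is the only phase, Eqs. (17) and (18) show the following.

(a) The cosine interpolation is exact for $\Delta S$ of the fields $\phi_{1,2}$ and for $\Delta P$ of the field $\chi$.

(b) It misses $\Delta P$ of $\phi_{1,2}$ and $\Delta S$ of $\chi$, which are proportional to $\sin\Phi_3$.

(c) The missed terms contain the combinations

$$
\tilde F_1+\tilde F_2,\qquad (2F_1+\tilde F_1)-(2F_2+\tilde F_2). \tag{23}
$$

For real parameters, only the combinations with the opposite relative signs occur.

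### B. Small Higgs-boson mass

Set $s=0$, with all other masses arbitrary. Moving $\tau_h$ changes $W$ by $f(\tau_1)+f(\tau_2)$ for a continuous $f$. Charge conservation gives $\int d\tau\,q\dot f=0$ for every continuous $f$. The $\tau_{1,2}$ integrals in Eq. (10) are therefore independent of $\tau_h$. Writing $I=I_0$ and $\tilde I=\tilde I_0$, we obtain

$$
I_1=-\partial_xI,\qquad I_3=-I[z_j,z_k], \tag{24}
$$

and likewise for $\tilde I_{1,3}$. Since $\int d\tau\,q\dot\xi=q_1$, we also have $K_H=0$.

With $Y=q_1T_1+q_2T_2$, the integrand of $K_V$ becomes

$$
\frac{T_1Y}{{\cal U}^2}\Big[-q_3+\frac{2T_1}{\cal U}(q_3T_3-q_2T_2)\Big]=-T_1(\partial_{T_1}+\partial_{T_2}-\partial_{T_3})\frac{Y^2}{2{\cal U}^2}.
$$

Integration by parts cancels the $\tilde I$ terms of $\tilde F_3$, and the surface terms at $T_2=0$ and $T_3=0$ cancel its one-loop products. The derivative leaves $T_2+T_3$ fixed, so Eq. (13) adds nothing. Thus $\tilde F_3=0$.

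The $\tau_{1,2}$ integrals in $\tilde I$ give $Y^2/2{\cal U}^2$. Those in $I$ give

$$
-\frac1{12}\sum_iC_{ii}\Big(\frac{T_i^2}{{\cal U}^2}+\frac{2T_i\,T_1T_2T_3}{{\cal U}^3}\Big)=-\frac1{12}\sum_iC_{ii}\,\partial_{T_i}\frac{T_i^3}{{\cal U}^2}.
$$

Both integrals are thus mass derivatives of the subtracted two-loop vacuum integral, which is [18]

$$
{\cal I}=\sum_{\rm cyc}\Big[\tfrac12(x-g-z)L_gL_z+2xL_x-\tfrac52x\Big]-\tfrac12\Lambda\Psi .
$$

The sum is over cyclic permutations of $(x,g,z)$, and $\Lambda=x^2+g^2+z^2-2(xg+gz+zx)$. With $\bar r=1-r$ and $w_r=rz+\bar rg$, the symmetric dilogarithmic function $\Psi$ and its derivative are [18]

$$
\Psi=\int_0^1dr\,\frac{\ln[w_r/(xr\bar r)]}{w_r-xr\bar r},\qquad
\Lambda\,\partial_x\Psi=(g+z-x)\Psi+\ln\frac{x^2}{gz}+\frac{g-z}{x}\ln\frac zg .
$$

Differentiating twice, we find

$$
\begin{aligned}
\omega&\equiv x\,\partial_x^2{\cal I}=1+\frac1\Lambda\Big[2xgz\,\Psi+\sum_{\rm cyc}x(g+z-x)L_x\Big],\\
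\nu&\equiv\partial_x\partial_g{\cal I}=\frac1\Lambda\Big[z(z-x-g)\Psi+(x+z-g)\ln\frac xz+(g+z-x)\ln\frac gz\Big].
\end{aligned}\tag{25}
$$

The function $\omega$ is symmetric in all three masses, so

$$
\begin{aligned}
I&=\frac1{12}\Big[C_F\Big(\partial_x-\frac1x+\partial_z-\frac1z\Big)+C_A\Big(\partial_g-\frac1g\Big)\Big]\omega,\\
\tilde I&=\frac12\Big(\frac{C_F}x+\frac{C_A}g\Big)\omega+\frac{C_A}2\,\nu .
\end{aligned}\tag{26}
$$

Now regard $x$, $z_j$, $Z$ and the rephasing invariant $\Xi=M_3^*m^*{\cal M}^2_{RL}$ as functions of the Higgs fields. The form factors are

$$
\Delta P=\frac{\alpha_s}\pi\,\partial_h\big\{{\rm Im}\,\Xi\;\tilde I[z_1,z_2]\big\}, \tag{27}
$$

$$
\Delta S=\frac{\alpha_s}\pi\,\partial_h\Big\{{\rm Re}\,\Xi\;(2I+\tilde I)[z_1,z_2]-\frac12\sum_j{\cal R}(z_j)+\frac{C_F}{48}\sum_{jl}|Z_{jl}|^2\frac{J(z_j)}{z_l}\Big\}, \tag{28}
$$

where

$$
{\cal R}(z)=(x+g-z)I+\frac{C_F}{12}\Big[\frac{J(x)+J(g)}z+\frac{J(z)-J(g)}x\Big]+\frac{C_A}{12}\,\frac{J(z)-J(x)}g .
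$$

To verify this, use $\partial_hx=2m\,{\rm Re}\,y$ and the identities

$$
[\partial_hf({\cal M}^2)]_{jk}=\lambda_{jk}f[z_j,z_k],\qquad m^*M\sum_j\kappa_{jj}f(z_j)=-\Xi\,f[z_1,z_2].
$$

With Eq. (24), they reproduce Eqs. (17) and (18) term by term.

### C. Heavy superpartners

For the bottom sector, or above the $t\bar t$ threshold, $s/x$ is not small. We therefore also evaluate the functions in Eq. (23) for $x,s\ll g,z$ and arbitrary $s/x$. The other functions already occur in the real-parameter expansions [7,8].

Define

$$
\Pi_0=-\int_0^1dr\,L_{w_r},\qquad \Pi_1=\int_0^1dr\,\frac{r\bar r}{w_r},\qquad \Pi_\sigma=\frac{C_A}2\int_0^1dr\,\frac{\bar r}{w_r}-C_F\Pi_1 .
$$

Expanded to second order in derivatives, the gluino–squark loop acts on the quark as $C_F(\Pi_0+\Pi_1\not\!\!D^{\,2})+\Pi_\sigma q_1\Sigma$. The remaining one-loop traces follow from ${\rm Tr}\,P_LhG=-2a$, ${\rm Tr}\,P_RhG=2(b-a)$ and $G^2=-\partial_xG$. In addition, the $\Pi_\sigma$ term contributes $2b\,\Pi_\sigma$ to $\tilde I_1$. It contributes to $K_H$ the amount

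$$
\Pi_\sigma\int_\triangle du\,du'\Big[\frac{2s(1-u-u')}{x-suu'}-4\ln\Big(1-\frac{suu'}x\Big)\Big]=2\Pi_\sigma\big[(s-2x)b-B(x,x)\big]+{\rm const}.
$$

On both sides, the coefficient of $(s/x)^n$ is $4\Pi_\sigma(2n+1)[(n-1)!]^2/(2n+2)!$. With primes denoting $\partial_x$, the result is

$$
\begin{aligned}
F_1&\simeq2C_Fx\,[\Pi_0a'+\Pi_1(xa)'],\\
\tilde F_1&\simeq-2C_Fx\,[\Pi_0b'+\Pi_1(xb)']+4\Pi_\sigma xb,\\
F_2&\simeq2C_F\,[\Pi_0(xa-xb)'+\Pi_1(x^2a-x^2b)'],\\
\tilde F_2&\simeq2C_F\,[\Pi_0(xb)'+\Pi_1(x^2b)']-2\Pi_\sigma B(x,x).
\end{aligned}\tag{29}
$$

These relations hold up to terms of order $1/M^4$ and terms independent of $s$. At this order, the region where both loop momenta are large contributes only $s$-independent terms. They are fixed by the exact $s=0$ values of Sec. IV B.

### D. Vertex correction versus mixing

We now test the assumption of Ref. [2] on the CP-odd form factor of $H_1$, for $m_{H^\pm}\gg v$. We keep the top sector, set both soft stop masses equal to $M$, neglect electroweak $D$ terms and take $s=0$. Then $z_{1,2}=M^2+x\mp\sqrt x\,|X_t|$. For small $x$, Eq. (25) gives

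$$
\omega\simeq\Pi_0+x\int_0^1dr\,\frac{r\bar r}{w_r}\Big(2\ln\frac{xr\bar r}{w_r}+1\Big),\qquad
\nu\simeq-\int_0^1dr\,\frac{\bar r}{w_r}\Big(\ln\frac{xr\bar r}{w_r}+1\Big).
$$

With $L=\ln(x/M^2)$, and to first order in $x/M^2$, it follows that

$$
xM^2\tilde I[z_1,z_2]=-\frac{C_F}4+\frac{x}{2M^2}\Big[C_F\Big(\frac{13}{36}-\frac L6-\frac{|X_t|^2}{12M^2}\Big)+C_A\Big(\frac L6-\frac49\Big)\Big].
$$

Along the direction of the vacuum expectation values, $X_t$ is constant and $v\partial_h=2x\,d/dx$. The first term is the usual threshold correction to the phase of the top mass, and it drops out. Equation (27) leaves

$$
vP_{\rm vertex}=-\frac{\alpha_s}\pi\,\frac{m_t^2}{M^2}\,\frac{{\rm Im}(M_3^*X_t)}{M^2}\Big[\frac5{18}\ln\frac{M^2}{m_t^2}+\frac{31}{54}+\frac{|X_t|^2}{9M^2}\Big]. \tag{30}
$$

The mixing [3] follows from the quartic term $(3x^2/16\pi^2)(|X_t|^2/M^2-|X_t|^4/12M^4)$ of the one-loop potential. By Eqs. (1) and (2), the field $\chi$ shifts $|X_t|^2$ by $2\,{\rm Im}(\mu A_t)\chi/[s_\beta^2(v+h)]$. We remove the $\chi$ tadpole, diagonalize to first order and use $vP_0=O_{\chi1}\cot\beta$. This gives

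$$
vP_{\rm mixing}=-\frac{3m_t^4\cot\beta}{4\pi^2v^2s_\beta^2\,m_{H^\pm}^2}\,\frac{{\rm Im}(\mu A_t)}{M^2}\Big(1-\frac{|X_t|^2}{6M^2}\Big). \tag{31}
$$

The comparison has three consequences.

(a) The factors $\alpha_s/\pi$ and $3m_t^2/4\pi^2v^2$ are of similar size. For generic phases and $|\mu|\sim|A_t|\sim M$, the ratio of Eq. (30) to Eq. (31) is therefore of order $\tan\beta\;m_{H^\pm}^2/M^2$. The vertex is not negligible once $m_{H^\pm}\gtrsim M/\sqrt{\tan\beta}$.

(b) As $m_{H^\pm}\to\infty$ the mixing vanishes, while Eq. (30) remains. Two-loop Yukawa corrections do not involve $\Phi_3$, so they cannot cancel it for general phases.

(c) For superpartners near 1 TeV, Eq. (30) is at the per-mille level. It affects the CP-odd coupling of $H_1$, but hardly its total production rate.

## Conclusions

We have derived the two-loop gluino and four-squark contributions to $gg\to H_i$ in the MSSM with explicit CP violation. The main findings are:

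(a) Equations (17) and (18) hold for all phases and masses, and replace the interpolation used so far. They also give the real-parameter amplitude, previously evaluated numerically for general masses, a short explicit form.

(b) The complex theory requires two new combinations of loop functions, Eq. (23). We have given them in closed form for a light Higgs boson and for heavy superpartners.

(c) Higgs mixing does not always dominate the vertex correction. For the CP-odd gluon coupling of the lightest state, the vertex dominates in the decoupling limit.

We have not evaluated the integrals numerically, and we have not included two-loop Yukawa or electroweak vertex corrections. The result is of fixed order. At large $\tan\beta$, its first-order threshold term must be subtracted if a resummed bottom Yukawa coupling is used.

## Appendix A: The $\Omega$ Term

Write $p\wedge p'=\gamma_{\mu\nu}p_\mu p'_\nu$, so that $\Sigma_c=k_c\wedge e_c$. Let $p$ and $p'$ be the fermion momenta entering and leaving the vertex. From Eq. (21), the vertices with no gluon and with one gluon are

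$$
\tfrac12\Omega^{(0)}=-p'\wedge p,\qquad
\tfrac12\Omega^{(1)}=\big[q_{\rm in}p'-q_{\rm out}p-\tfrac12(q_{\rm in}+q_{\rm out})k\big]\wedge e .
$$

The two-gluon vertex vanishes by antisymmetry. Since $\not\!k_c\Sigma_c=\Sigma_c\!\not\!k_c=0$, Eq. (20) gives, for any vector $n$,

$$
{\rm tr}\,P_R\Sigma_1(k_1\wedge n)=0,\qquad {\rm tr}\,P_R(k_1\wedge k_2)\Sigma_2\Sigma_1=\tfrac s2\,{\cal F}.
$$

Let $\alpha(\tau)$ and $\alpha'(\tau)$ be the currents on the incoming and outgoing fermion lines for a unit source at $\tau$. By Eq. (19), $\bar p=\alpha_1k_1+\alpha_2k_2$ with $\alpha_c=\alpha(\tau_c)$. The contraction of $2e_2\cdot p(\tau_2)$ with $p$ is $\dot\alpha_2e_2$. The same relations hold with primes.

A non-zero trace needs at least one $\Sigma$ from a propagator. Apart from the charges on the lines, the three possibilities are:

1. Both gluons enter through $\Sigma$. This gives $-\frac s2(\alpha'_1\alpha_2-\alpha'_2\alpha_1)$ if gluon 1 is met first on leaving the vertex, and the opposite sign otherwise.
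2. Gluon 1 enters through $\Sigma$, and gluon 2 through $2e_2\cdot p$. Only the contractions survive, and they give $\alpha_2\dot\alpha'_2-\alpha'_2\dot\alpha_2$.
3. Gluon 1 enters through $\Sigma$, and gluon 2 through $\Omega^{(1)}$. This gives $q_{\rm in}(\alpha'-\frac12)-q_{\rm out}(\alpha+\frac12)$, with the source at the vertex itself.

Exchanging the gluons doubles the last two terms.

At the Higgs vertex, $\alpha=\xi$ and $\alpha'=\xi-1$. A source at that vertex gives $\alpha=\alpha'=0$. The sum of the three terms is Eq. (11).

At $\bar V$, put $r=T_3/(T_2+T_3)$. Kirchhoff's laws give

$$
\alpha'=\hat\xi,\qquad \alpha=r\hat\xi+\frac{(n_2-n_3)\,\tau}{T_2+T_3}.
$$

Hence $\alpha\dot\alpha'-\alpha'\dot\alpha=(n_3-n_2)\,\bar t/{\cal U}$. A source at $\bar V$ gives $\alpha'=1-t/\ell$ and $\alpha=-tT_3/{\cal U}$. The sum of the three terms is Eq. (12).

## Appendix B: Checks

**(a) Scale independence for all $s$ and all phases.** Under $d/d\ln Q^2$, Eq. (13) returns the contracted one-loop graph. Terms of $F_{1,2}$ and $\tilde F_{1,2}$ that do not depend on $z$ drop out, because $\sum_j\kappa_{jj}=0$. The remaining derivatives are

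$$
F_2\to2C_Fa(z),\qquad F_3\to C_F[(xa)'+2a(z)],\qquad \tilde F_3\to-C_F(xb)',
$$

$$
F_4\to2C_F\,a[z_j,z_k],\qquad F_5\to C_F\,\{(2x+2g-z)a\}[z_j,z_k].
$$

All $C_A$ terms cancel. Including the four-squark term, the total is compensated in Eq. (6) by

$$
\frac{d\ln m}{d\ln Q^2}=\frac{C_F\alpha_s}{4\pi},\qquad
\frac{d{\cal M}^2}{d\ln Q^2}=\frac{C_F\alpha_s}{4\pi}\big[2{\cal M}^2+Z{\cal M}^2Z-4(x+g)-4M(m^*\kappa+m\kappa^\dagger)\big]
$$

and the $h$ derivatives of these equations. Gluon exchange adds $-3C_F\alpha_s/4\pi$ to the first and $-3C_F\alpha_s{\cal M}^2/4\pi$ to the second. The sums are the standard ${\cal O}(\alpha_s)$ renormalization-group equations of the MSSM.

**(b) Real parameters at $s=0$.** For $h=\chi$, Eq. (27) gives Eq. (29) of Ref. [7]. The function $f$ of that paper equals $2mM\tilde I$, up to terms independent of $z$. For the scalar amplitude at $z=g\gg x$ we find

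$$
2g\,\partial_x{\cal R}=C_F\Big(\frac L6+\frac{L_g}3-\frac1{36}\Big)-C_A\Big(\frac L6+\frac1{12}\Big).
$$

This is the corresponding limit, per squark, of Eq. (25) of Ref. [8].

**(c) Real parameters at $s\neq0$.** From Eq. (29), the combination $\tilde F_1-\tilde F_2$ reproduces the $s$ dependence of the Higgs–quark terms in Eq. (31) of Ref. [7]. The combination $2F_1+\tilde F_1+2F_2+\tilde F_2$ reproduces that of Eq. (24) of Ref. [8]. Both comparisons hold for arbitrary $s/x$ and $z/g$, and they test $K_H$.

For $z=g\gg x$, the term of $\tilde F_3$ linear in $s$ is

$$
-\frac{C_F\,s\,L_g}{24x^2}+\frac{(C_A-C_F)\,s}{48\,xg}.
$$

Converting the quark mass to the pole mass turns it into $(C_A/48-C_F/36)\,s/(xg)$. This agrees with Eq. (33) of Ref. [7] and tests $K_V$.
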